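# Spectrum Management in Multiuser Interference Channels: Exact Convex Solutions and a Tight Factor of Two

Claude

*Autonomous unpublished manuscript*

*Abstract*—We study spectrum management in $K$-user frequency selective Gaussian interference channels with arbitrary gains. We introduce a convex program with one scalar power distribution per user and sub-channel, solvable to accuracy $\varepsilon$ in time polynomial in the input length and $1/\varepsilon$. First, we show that it gives the entire rate region whenever the interference graph is bipartite. Next, for every network, we show that it yields spectra under which each user loses at most twice as much rate as at any prescribed point of the rate region. Loss is measured from a reference within one bit of the single-user capacity. Under the Unique Games Conjecture, no polynomial time algorithm improves the factor two. We then show that, for line-of-sight channels with almost any delays, the same program gives the exact rate region of linear precoding, including linear interference alignment, at every SNR. Finally, when the aggregate interference is no stronger than the signal, we prove that spectrum management loses at most twice as much rate as *any* coding scheme, for every $K$. This factor is also tight.

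*Index Terms*—Spectrum management, interference channel, rearrangement, approximation algorithm, interference alignment, capacity region.

## I. INTRODUCTION

When many transmitter and receiver pairs share a band, the simplest way to handle interference is to treat it as noise and to shape each transmitter's power spectral density (PSD). Two basic questions arise about this approach, known as *spectrum management*. How close to the best spectra can an efficient algorithm come? And how much is given up by not using more elaborate schemes?

With a finite set of carriers, maximizing the sum-rate is NP-hard [19]. Dual decomposition [7] and the approximation scheme of [20] are efficient only for a fixed number of users, and iterative methods such as [26] find stationary points. Global solutions are known for fully symmetric channels [4] and under conditions on the gains that make the problem convex, see e.g. [16]. The approximation guarantees known to us depend on the instance [27] or assume geometric path loss [14].

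Zhao and Pottie [28] studied the model in which users may subdivide the band freely. They solved the symmetric two-user case, and proved that the general problem is equivalent to a convex one. Their objective, however, is the concave envelope of a function of $K$ variables. They left open whether computing it is easier than the original problem.

On the second question, the capacity region is known to within one bit for two users [8]. For $K$ users, treating interference as noise is optimal to within $O(\log K)$ bits under the condition of Geng *et al.* [10], which in symmetric channels reads $\mathrm{INR}\le\sqrt{\mathrm{SNR}}$. Outside this regime interference alignment can do much better [5], [13]. Precoding across tones helps even when the receivers still treat interference as noise [6]. It can give every user the rate $\frac12\log(1+2\,\mathrm{SNR})$ [21], but to our knowledge its optimal region at finite SNR has not been determined for general gains.

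In this paper, we address both questions through the *rate loss* $C_i-R_i$, where the reference $C_i$ is within one bit of the single-user capacity. We define an efficiently computable convex region $\mathcal B$ and prove the following.

1. If the interference graph is bipartite, $\mathcal B$ *is* the rate region of spectrum management, for all gains and power constraints (Theorem 1).
2. In every network, given any achievable rate tuple, we can compute in polynomial time spectra that at most double the loss of *each* user (Theorems 2 and 3). A user who could have kept 90% of $C_i$ keeps at least 80%.
3. The factor two is optimal under the Unique Games Conjecture, and the sum-rate itself is NP-hard to approximate within $K^{1-\varepsilon}$ (Theorem 4). The latter answers the question of [28].
4. In line-of-sight channels with almost any delays, $\mathcal B$ is exactly the rate region of linear precoding (Theorem 5).
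5. If the aggregate interference is no stronger than the signal, the factor two also holds against the *capacity region*, and is again tight (Theorem 6 and Corollary 3).

Several of our tools are borrowed. Lemma 1 is a case of Lorentz's rearrangement inequality [17]. Optimizing over marginal distributions is the extension of Lovász [18], in the form given by Bach [1]. The passage from an exact bipartite solution to a factor two follows the pattern of vertex cover [22], [12]. The pairing of tones in Theorem 5 is that of ergodic alignment [21], and alignment by delays appears in [5], [11]. Theorem 6 uses the entropy power inequality in the manner of [3], [25], [15].

Section II sets up the model and the region $\mathcal B$. Section III treats bipartite networks, and Section IV general networks. Section V makes the comparisons with precoding and with capacity. Section VI concludes, and the appendices prove the lemmas.

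## II. CHANNEL MODEL AND TWO BASIC REARRANGEMENTS

### A. Interference Channel Model and the Rate Loss

As in [28, Sec. V-C], the band $[0,1]$ consists of $M$ flat sub-channels $I_1,\dots,I_M$ of widths $b_1,\dots,b_M$. With the direct gains normalized to one, sub-channel $m$ is

$$Y_i=X_i+\sum_{j\ne i}h_{ji}^mX_j+Z_i,\qquad i=1,\dots,K,$$

where $|h_{ji}^m|^2=\alpha_{ji}^m\ge0$ and $Z_i\sim\mathcal{CN}(0,n_i^m)$ with $n_i^m>0$. We put $\alpha_{ii}^m=0$, use natural logarithms, and omit $m$ when only one sub-channel is involved. Write

$$\rho(x,y)\triangleq\log\Big(1+\frac xy\Big),\qquad \nu_i^m(\mathbf p)\triangleq n_i^m+\sum_j\alpha_{ji}^mp_j .$$

The function $\rho$ is increasing and concave in $x$, and decreasing and convex in $y$.

User $i$ has a power budget $P_i<\infty$ and a spectral mask $S_i^m\in(0,\infty]$.

*Definition 1:* An *allocation* is a measurable $\mathbf p(f)\ge0$ with $\int_0^1p_i(f)df\le P_i$ and $p_i(f)\le S_i^m$ on $I_m$. Its rates are

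$$R_i(\mathbf p)=\sum_m\int_{I_m}\rho\big(p_i(f),\nu_i^m(\mathbf p(f))\big)\,df. \tag{1}$$

The *rate region* $\mathcal R$ is the closure of the set of nonnegative vectors dominated by the rates of some allocation.

*Definition 2:* The *reference rate* of user $i$ is

$$C_i\triangleq\max\Big\{\sum_mb_m\,\rho(t_m,n_i^m):\ \sum_mb_mt_m\le2P_i,\ \ 0\le t_m\le S_i^m\Big\}, \tag{2}$$

and its *loss* at rate $R_i$ is $C_i-R_i$.

*Remark 1:* If only the mask binds, i.e. $P_i\ge\sum_mb_mS_i^m$, then $C_i$ is exactly the single-user capacity. In general it exceeds that capacity by at most one bit, as is seen by halving the $t_m$. Theorem 4 will show why the doubled budget is the right one.

### B. Power Profiles

We record how much of each sub-channel a user fills at each power level, and forget where.

*Definition 3:* A *profile* $\mathbf x$ is a family of nondecreasing functions $x_i^m:(0,1)\to[0,S_i^m]$ such that $\sum_mb_m\int_0^1x_i^m(u)du\le P_i$ for all $i$. We identify $x_i^m$ with the probability distribution $\mu_i^m$ of which it is the quantile function.

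*Definition 4:* The *profile rates* are

$$B_i(\mathbf x)\triangleq\sum_mb_m\int_0^1\rho\Big(x_i^m(1-u),\ \nu_i^m\big(\mathbf x^m(u)\big)\Big)\,du. \tag{3}$$

The region $\mathcal B$ is the closure of the set of nonnegative vectors dominated by the rates of some profile.

In (3), the interferers of user $i$ are all sorted in one direction and user $i$ in the other. This is the best arrangement for user $i$.

*Lemma 1 (Rearrangement Lemma):* Let $\mathbf p$ be a nonnegative random vector with finite mean, whose components have quantile functions $x_1,\dots,x_K$. Then

$$\mathbb E\,\rho\big(p_i,\nu_i(\mathbf p)\big)\le\int_0^1\rho\big(x_i(1-u),\nu_i(\mathbf x(u))\big)\,du .$$

Equality holds if $p_i=x_i(1-U)$ and $p_j=x_j(U)$ for $j\neq i$, with $U$ uniform on $(0,1)$.

*Proof:* The proof is given in Appendix A. ∎

*Corollary 1:* $\mathcal R\subseteq\mathcal B$. Each $B_i$ is jointly concave in the distributions $(\mu_j^m)$, and $\mathcal B$ is convex.

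*Proof:* For the inclusion, apply Lemma 1 to $\mathbf p(f)$ with $f$ uniform on $I_m$. By Lemma 1, the $m$th integral in (3) is the maximum of a linear functional over all couplings of $\mu_1^m,\dots,\mu_K^m$. A mixture of couplings is a coupling of the mixed marginals, so this maximum is concave. The budgets and masks are linear constraints on the distributions. ∎

### C. Two Basic Rearrangements

The *interference graph* of sub-channel $m$ joins $i$ and $j$ if $\alpha_{ij}^m+\alpha_{ji}^m>0$. A network is *bipartite* if each of these $M$ graphs is bipartite. Parametrize each sub-channel linearly by $u\in(0,1)$.

*Definition 5:* In the *aligned allocation* of a profile, every user transmits $x_i^m(u)$. In the *opposed allocation*, defined for bipartite networks, the users on one side of graph $m$ transmit $x_i^m(u)$ and those on the other side transmit $x_i^m(1-u)$.

Both allocations respect the budgets and the masks.

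## III. OPTIMAL SPECTRUM MANAGEMENT IN BIPARTITE NETWORKS

Bipartite networks include chains, trees and square grids with nearest neighbor interference. They also include any two systems that are internally orthogonal and interfere with each other arbitrarily. In such networks, the arrangements preferred by all the users are compatible.

*Theorem 1:* In a bipartite network, $\mathcal R=\mathcal B$. The opposed allocation of a profile $\mathbf x$ gives every user exactly the rate $B_i(\mathbf x)$.

*Proof:*

i) $\mathcal B\subseteq\mathcal R$ (Achievability). If user $i$ transmits $x_i^m(1-u)$, all its interferers transmit $x_j^m(u)$, so its rate in sub-channel $m$ is the $m$th term of (3). For a user on the other side, substitute $u\to1-u$.

ii) $\mathcal R\subseteq\mathcal B$ (Converse). This is Corollary 1. ∎

As an example, the two-user solution of [28] extends to large networks. Let $V(\alpha,P)$ be the maximum sum-rate of the flat symmetric two-user channel with unit noise, cross gains $\alpha$, budgets $P$ and no mask. It is computed in [28].

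*Corollary 2:* Let $M=1$, $n_i=1$ and $P_i=P$, with no mask. Suppose every row and column of $(\alpha_{ji})$ sums to $\alpha>0$. Then the maximum sum-rate in $\mathcal B$ is $\frac K2V(\alpha,P)$. If the network is bipartite, this is the optimal sum-rate of spectrum management.

*Proof:* For distributions $\mu,\mu'$ with quantile functions $x,x'$, let $\beta(\mu,\mu')=\int_0^1\rho(x(1-u),1+\alpha x'(u))du$. It is jointly concave by Corollary 1. Theorem 1 for two users and concavity give $V=2\sup_\mu\beta(\mu,\mu)$, over $\mu$ with mean at most $P$.

Giving all $K$ users the same $\mu$ yields $\sum_iB_i=K\beta(\mu,\mu)$. Conversely, the convexity of $\rho$ in $y$ and the concavity of $\beta$ give

$$\sum_iB_i\le\sum_{i,j}\frac{\alpha_{ji}}{\alpha}\beta(\mu_i,\mu_j)\le K\beta(\bar\mu,\bar\mu),\qquad\bar\mu=\frac1K\sum_i\mu_i .\qquad∎$$

## IV. SPECTRUM MANAGEMENT IN GENERAL NETWORKS

### A. The Aligned Allocation at Most Doubles the Loss

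Around an odd cycle, the users cannot all be sorted against their interferers. We therefore sort all of them in the same direction.

*Theorem 2:* In any network, the aligned allocation $\mathbf p$ of a profile $\mathbf x$ satisfies

$$C_i-R_i(\mathbf p)\le2\big(C_i-B_i(\mathbf x)\big),\qquad i=1,\dots,K. \tag{4}$$

*Proof:* Fix $i$, let $g_m(t)=\rho(t,n_i^m)$, and define

$$G^-=\sum_mb_m\int_0^{1/2}g_m(x_i^m(u))\,du,\qquad G^+=\sum_mb_m\int_{1/2}^{1}g_m(x_i^m(u))\,du .$$

At each $u$, the interference in $R_i(\mathbf p)$ is the same as in $B_i(\mathbf x)$. For $u\ge1/2$ we have $x_i^m(u)\ge x_i^m(1-u)$, so the integrand of $R_i(\mathbf p)$ is at least that of $B_i(\mathbf x)$. For $u<1/2$ we use the inequality

$$\rho(t,y)-\rho(t',y)=\log\frac{y+t}{y+t'}\le g_m(t)-g_m(t'),\qquad t\ge t',\ \ y\ge n_i^m,$$

with $t=x_i^m(1-u)$ and $t'=x_i^m(u)$. Integrating,

$$R_i(\mathbf p)\ge B_i(\mathbf x)-(G^+-G^-). \tag{5}$$

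Removing the interference from (3) gives

$$B_i(\mathbf x)\le G^++G^-. \tag{6}$$

The numbers $t_m=2\int_{1/2}^1x_i^m(u)du$ are feasible in (2). Hence, by Jensen's inequality,

$$2G^+\le\sum_mb_mg_m(t_m)\le C_i. \tag{7}$$

From (5)–(7), $R_i(\mathbf p)\ge B_i(\mathbf x)+(G^++G^-)-2G^+\ge2B_i(\mathbf x)-C_i$. ∎

### B. A Polynomial Time Algorithm

Let the data be rational and $\varepsilon\in(0,1)$. Put $n_{\min}=\min_{i,m}n_i^m$ and $P_{\max}=\max_iP_i$. Define power levels

$$\ell_0=0,\qquad\ell_l=\varepsilon n_{\min}(1+\varepsilon)^{l-1},\quad l=1,\dots,L,$$

where $L\ge1$ is the first index with $\ell_L\ge P_{\max}/\varepsilon$. Then $L$ is polynomial in the input length and $1/\varepsilon$.

A *grid profile* takes only these values. It is described by the fractions $F_{i,l}^m=\mu_i^m([\ell_l,\infty))$, which range over the polytope

$$1\ge F_{i,1}^m\ge\dots\ge F_{i,L}^m\ge0,\qquad\sum_{m,l}b_m(\ell_l-\ell_{l-1})F_{i,l}^m\le P_i . \tag{8}$$

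Variables with $\ell_l>S_i^m$ are set to zero and deleted.

*Lemma 2:*

a) For every profile $\mathbf x$ there is a grid profile $\bar{\mathbf x}$ with $B_i(\bar{\mathbf x})\ge B_i(\mathbf x)-2\varepsilon$ for all $i$.

b) Let $\mathbf R$ be a rate tuple, and let $w_i\ge0$ sum to one. Each of $\min_i(B_i-R_i)$ and $\sum_iw_iB_i$ can be maximized over (8) to within $\varepsilon$, in time polynomial in the input length and $1/\varepsilon$.

*Proof:* The proof is given in Appendix B. ∎

---

**Procedure 1: Computing the spectra**

1) Maximize $\min_i(B_i-R_i)$ for a target $\mathbf R$, or $\sum_iw_iB_i$ for weights $\mathbf w$, over (8).

2) If the network is bipartite, output the opposed allocation. Otherwise, output the aligned allocation.

---

*Theorem 3:* In time polynomial in the input length and $1/\varepsilon$, one can compute an allocation $\mathbf p$ with either of the following guarantees.

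a) Given a target $\mathbf R\in\mathcal R$, or more generally $\mathbf R\in\mathcal B$,

$$C_i-R_i(\mathbf p)\le2(C_i-R_i)+\varepsilon\quad\text{for all }i.$$

b) Given weights $w_i\geq0$ that sum to one,

$$\sum_iw_i\big(C_i-R_i(\mathbf p)\big)\le2\min_{\mathbf R\in\mathcal R}\sum_iw_i(C_i-R_i)+\varepsilon .$$

In a bipartite network, both hold with the factor 2 replaced by 1.

*Proof:* Run Procedure 1 with accuracy $\varepsilon/6$. By Corollary 1 and Lemma 2, the resulting profile has $B_i\ge R_i-\varepsilon/2$ in case a), and $\sum_iw_iB_i\ge\max_{\mathcal R}\sum_iw_iR_i-\varepsilon/2$ in case b). Now apply Theorem 2, or Theorem 1 in the bipartite case. ∎

*Remark 2:* The output is flat on at most $KL+1$ pieces of each sub-channel. If $M=1$ and $P_i=S_i$, the best piece is a single feasible power vector whose weighted sum-rate is at least that of $\mathbf p$. Thus b) also holds for classical single-carrier power control.

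### C. On the Complexity of Doing Better

Theorem 3 promises nothing to a user whose target is below $C_i/2$. We show next that this is unavoidable.

For a graph $G$ on $K$ vertices with independence number $a$, consider the flat channel with unit noise, budgets $P$, and $\alpha_{ij}=\alpha_{ji}=\alpha$ on the edges and zero elsewhere. Let $R^o$ be its maximum sum-rate and $C$ the common reference rate. Without a mask, $C=\log(1+2P)$. Independent sets were used for the discrete model in [19].

*Lemma 3:* With no mask, or with the mask $S_i=P$,

$$a\log(1+P)\le R^o\le a\log\Big(1+\frac{KP}a\Big)+K\log\Big(1+\frac1\alpha\Big).$$

*Proof:* The proof is given in Appendix C. ∎

We use two known results, each valid for every $\delta>0$.

H1. It is NP-hard to approximate $a$ within a factor $K^{1-\delta}$ [29].

H2. Under the Unique Games Conjecture (UGC), it is NP-hard to distinguish graphs having two disjoint independent sets, each of size at least $(\frac12-\delta)K$, from graphs with $a\le\delta K$ [2].

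A proof of the UGC has been announced in [24]. We keep the hypothesis explicit.

*Theorem 4:* Fix $\varepsilon\in(0,1/4)$.

a) For every fixed rational $P>0$ and no mask, it is NP-hard to approximate $R^o$ within a factor $K^{1-\varepsilon}$.

b) For every fixed rational $P>0$ and no mask, under the UGC it is NP-hard to distinguish

$$R^o\ge\big(\tfrac12-\varepsilon\big)KC\qquad\text{from}\qquad R^o\le\varepsilon KC. \tag{9}$$

c) Under the UGC, (9) is also NP-hard for $\alpha=1/K$ and $P$ a fixed power of $K$, with or without the mask $S_i=P$.

Consequently, under the UGC and $\mathsf P\ne\mathsf{NP}$, the factor 2 in Theorem 3 cannot be replaced by a smaller constant.

*Proof:*

a) Take $\alpha=K$. By Lemma 3, $R^o/a$ lies between $\log(1+P)$ and $\log(1+KP)+1$. So $R^o$ determines $a$ within a factor $O(\log K)$, and H1 applies with $\delta=\varepsilon/2$.

b) Take $\alpha=K$ and a graph from H2. In the first case of H2, give each of the two independent sets one half of the band at PSD $2P$. This achieves a sum-rate of at least $(\frac12-\delta)KC$. In the second case, the upper bound of Lemma 3 is increasing in $a$, so $R^o\le\delta K\log(1+P/\delta)+1$. For small $\delta$ and large $K$, these bounds give (9).

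c) Take $P=K^c$, so that $C=\log P+O(1)$ with or without the mask. By Lemma 3, $R^o/(KC)$ is at least $\frac12-\delta-o(1)$ in the first case, and at most $\delta+1/c+o(1)$ in the second. Choose $\delta$ small and $c$ large.

Finally, take $w_i=1/K$. The optimal weighted loss is at most $(\frac12+\varepsilon)C$ in the first case of (9), and at least $(1-\varepsilon)C$ in the second. For small $\varepsilon$, any factor below 2 in Theorem 3b) would separate the two cases. ∎

*Remark 3:* By Theorem 3, a sum-rate of $(\frac12+\varepsilon)KC$ guarantees that a positive fraction of $KC$ can be found efficiently. By Theorem 4b), $(\frac12-\varepsilon)KC$ does not. The computational threshold is therefore exactly $\frac12\log(1+2P)$ per user, at every SNR. The hardness statement concerns the weighted form b) of Theorem 3. Since $R^o$ is the value of the envelope in [28, Theorem 5], part a) also shows that this envelope is NP-hard to approximate.

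## V. COMPARISONS WITH MORE GENERAL SCHEMES

### A. Optimal Linear Precoding

So far $\mathcal B$ is only an outer bound for networks that are not bipartite. It becomes achievable once the transmitters may correlate their signals across tones.

Consider a line-of-sight channel with $M=1$ and no mask, used on $N$ equally spaced tones. Write $e(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$. The link from $j$ to $i$, including $j=i$, has phase $e(t\theta_{ji})$ on tone $t$, where $\theta_{ji}$ is proportional to its delay. Let $U_{ji}$ be the diagonal matrix of these phases.

User $j$ sends a Gaussian vector with covariance $Q_j\succeq0$ and $\operatorname{tr}Q_j\le NP_j$. Treating interference as noise achieves

$$R_i=\frac1N\log\frac{\det(T_i+U_{ii}Q_iU_{ii}^*)}{\det T_i},\qquad T_i=n_iI+\sum_j\alpha_{ji}U_{ji}Q_jU_{ji}^*. \tag{10}$$

*Definition 6:* The *linear precoding region* $\mathcal L$ is the closure of the set of nonnegative vectors dominated by (10), over all $N$ and all covariances.

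*Theorem 5:* For all delays, $\mathcal L\subseteq\mathcal B$. If $1$ and the $K^2$ numbers $\theta_{ji}$ are linearly independent over the rationals, which holds for almost all delays, then

$$\mathcal L=\mathcal B .$$

The converse is a matrix version of Lemma 1. For achievability, we pair tones so that every receiver sees its own signal sorted against all the others.

*Proof:*

i) $\mathcal L\subseteq\mathcal B$ (Converse).

Let $\lambda_{j,1}\le\dots\le\lambda_{j,N}$ be the eigenvalues of $Q_j$. They define a profile with $x_j(u)=\lambda_{j,k}$ for $(k-1)/N<u\le k/N$. Fix $i$ and put

$$s_k=\lambda_{i,N+1-k},\qquad y_k=n_i+\sum_j\alpha_{ji}\lambda_{j,k},$$

so that $NB_i(\mathbf x)=\sum_k\rho(s_k,y_k)$. Let $\tau_1\le\dots\le\tau_N$ be the eigenvalues of $T_i$.

Fiedler's inequality [9] bounds the determinant of a sum of two positive semidefinite matrices by the product of the sums of their oppositely ordered eigenvalues. Thus

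$$NR_i\le\sum_k\rho(s_k,\tau_k). \tag{11}$$

The sum of the $l$ smallest eigenvalues of a Hermitian matrix $A$ is the minimum of $\operatorname{tr}(\Pi A)$ over orthogonal projections $\Pi$ of rank $l$. It is therefore superadditive, which gives

$$\sum_{k\le l}(\tau_k-y_k)\ge0,\qquad l=1,\dots,N. \tag{12}$$

By the convexity of $\rho$ in $y$,

$$\rho(s_k,y_k)\ge\rho(s_k,\tau_k)+c_k(\tau_k-y_k),\qquad c_k=\frac{s_k}{\tau_k(\tau_k+s_k)} .$$

Since $s_k$ is nonincreasing and $\tau_k$ is nondecreasing, $c_1\ge\dots\ge c_N\ge0$. Summation by parts and (12) give $\sum_kc_k(\tau_k-y_k)\ge0$. With (11), we obtain $R_i\le B_i(\mathbf x)$.

ii) $\mathcal B\subseteq\mathcal L$ (Achievability).

By Lemma 2a), it suffices to approach the rates of a grid profile $\mathbf x$. Set $x_j(0)=0$.

Fix $\eta>0$. By Kronecker's theorem there is an integer $d\ge1$ such that, modulo one, every $d\theta_{ii}$ is within $\eta$ of $0$ and every $d\theta_{ji}$ with $j\ne i$ is within $\eta$ of $1/2$. Let $N$ be a multiple of $2d$, and partition the tones into $N/2$ pairs $(t,t+d)$. On each pair, $U_{ji}$ is a scalar of modulus one times $\operatorname{diag}(1,e(d\theta_{ji}))$. The scalar does not affect (10).

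Let $v_\pm=(1,\pm1)^T/\sqrt2$. Independently on the $k$th pair, $k=1,\dots,N/2$, user $j$ uses the covariance

$$x_j\Big(\frac{N-k}N\Big)v_+v_+^*+x_j\Big(\frac{k-1}N\Big)v_-v_-^* .$$

Its total power is $\sum_{k=0}^{N-1}x_j(k/N)\le NP_j$, because $x_j$ is nondecreasing.

Suppose first that the direct links equal $\operatorname{diag}(1,1)$ and the cross links equal $\operatorname{diag}(1,-1)$. The direct links then preserve $v_+$ and $v_-$, and the cross links exchange them. All matrices in (10) are diagonal in this basis, and

$$R_i=\frac1N\sum_{k=1}^N\rho\Big(x_i\big(\tfrac{N-k}N\big),\ \nu_i\big(\mathbf x(\tfrac{k-1}N)\big)\Big).$$

This tends to $B_i(\mathbf x)$ as $N\to\infty$, since $\mathbf x$ has finitely many steps. The rate of a pair is continuous in the phases and the powers are bounded. Hence the true phases change $R_i$ by an amount that vanishes with $\eta$, uniformly in $N$. Let $N\to\infty$ and then $\eta\to0$. ∎

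*Remark 4:* The converse holds for arbitrary unitary $U_{ji}$. Applied to real $2N\times2N$ covariances, it also covers the asymmetric complex signaling of [6]. Thus precoding over pairs of tones is optimal among all these schemes. The profile that equals $0$ on one half of $(0,1)$ and $2P_j$ on the other recovers the rates $\frac12\log(1+2P_i/n_i)$ of [21].

*Remark 5:* By Lemma 2, the maximum weighted sum-rate over $\mathcal L$ can be computed to within $\varepsilon$ in polynomial time, although over the smaller region $\mathcal R$ it is NP-hard even to approximate. We make no claim on the size of the separation $d$, which can be very large.

### B. Comparison with the Capacity Region

We return to $M$ sub-channels, with rational widths. A code of length $N$ uses sub-channel $m$ exactly $Nb_m$ times. Its average powers $p_i^m$ satisfy

$$\sum_mb_mp_i^m\le P_i,\qquad0\le p_i^m\le S_i^m. \tag{13}$$

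Coding across sub-channels and arbitrary decoders are allowed. Let $\mathcal C$ be the capacity region.

*Definition 7:* With the maximum taken over (13),

$$\kappa_i^m\triangleq\max\Big\{1,\ \sum_j\frac{\alpha_{ji}^mn_j^m}{n_i^m}\Big\},\qquad D_i\triangleq\max_{\mathbf p}\sum_mb_m\log\Big(\kappa_i^m\,\frac{p_i^m+\nu_i^m(\mathbf p^m)}{n_i^m}\Big).$$

In a flat channel with $\kappa_i=1$, we have $D_i=\log(1+\mathrm{SNR}_i+\mathrm{INR}_i)$, where $\mathrm{INR}_i$ counts all the interferers at full power.

*Theorem 6:* In any network, for every $\mathbf R\in\mathcal C$ there is an allocation $\mathbf q$, flat in each sub-channel, such that

$$D_i-R_i(\mathbf q)\le2(D_i-R_i),\qquad i=1,\dots,K .$$

The idea is to replace each code by a Gaussian signal with the same entropy at its own receiver.

*Proof:* Take a sequence of codes achieving $\mathbf R$, with independent codewords $X_j$ and average powers $p_j^m$. By Fano's inequality, $NR_i\le I(X_i;Y_i)+o(N)$.

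i) *The allocation.* Let $V_j=X_j+Z_j'$, where the $Z_j'$ are new independent noises of variance $n_j^m$ in sub-channel $m$. Superscripts $m$ and $<m$ denote the parts of a vector in sub-channel $m$ and in the earlier sub-channels. Define $q_j^m$ by

$$h(V_j^m\mid V_j^{<m})=Nb_m\log\pi e\,(n_j^m+q_j^m).$$

Conditioning on $X_j$ shows that $q_j^m\ge0$, and the Gaussian maximum entropy bound shows that $q_j^m\le p_j^m$. So $\mathbf q$ satisfies (13). By independence of the codewords, $I(X_i;Y_i)\le I(X_i;V_i)$, and the chain rule gives

$$R_i\le A_i+o(1),\qquad A_i\triangleq\sum_mb_m\,\rho(q_i^m,n_i^m). \tag{14}$$

ii) *The interference.* Fix $i$, write $J^m=\sum_j\alpha_{ji}^mq_j^m$, and let $X_{-i}$ denote the other users' codewords. Define

$$W^m=\sum_{j\ne i}h_{ji}^mV_j^m+Z_0^m ,$$

where $Z_0^m$ is independent Gaussian noise of variance $\kappa_i^mn_i^m-\sum_j\alpha_{ji}^mn_j^m\ge0$. Then $W$ is the interference at receiver $i$ plus white noise of variance $\kappa_i^mn_i^m\ge n_i^m$. By data processing, $I(X_{-i};W)\le I(X_{-i};Y_i\mid X_i)$.

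Let $\Gamma$ consist of $Z_0^{<m}$ and all the $V_j^{<m}$, $j\ne i$. It determines $W^{<m}$. Given $\Gamma$, the summands of $W^m$ are independent, and $h(V_j^m\mid\Gamma)=h(V_j^m\mid V_j^{<m})$.

The conditional entropy power inequality [3] states that $\exp(h(\cdot\mid\Gamma)/d)$ is superadditive over conditionally independent summands in $\mathbb C^d$. Applying it to the nonzero summands,

$$h(W^m\mid W^{<m})\ge h(W^m\mid\Gamma)\ge Nb_m\log\pi e\,(\kappa_i^mn_i^m+J^m).$$

Hence $I(X_{-i};W)\ge NE_i$, where $E_i\triangleq\sum_mb_m\,\rho(J^m,\kappa_i^mn_i^m)$.

Now $I(X_i;Y_i)=I(X_i,X_{-i};Y_i)-I(X_{-i};Y_i\mid X_i)$. Bounding the first term by the output variance gives

$$R_i\le\sum_mb_m\log\frac{p_i^m+\nu_i^m(\mathbf p^m)}{n_i^m}-E_i+o(1). \tag{15}$$

iii) *The rates of $\mathbf q$.* For $q,J\ge0$ and $\kappa\ge1$,

$$\rho(q,n+J)\ge\rho(q,n)-\rho(J,n)\ge\rho(q,n)-\rho(J,\kappa n)-\log\kappa .$$

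Summing over the sub-channels and using (14) and (15),

$$R_i(\mathbf q)\ge A_i-E_i-\sum_mb_m\log\kappa_i^m\ge2R_i-D_i-o(1).$$

The allocation $\mathbf q$ does not depend on $i$, and lies in the compact set (13). A convergent subsequence gives the result. ∎

*Lemma 4:* In the flat three-user channel with unit noise, budgets $P\ge1$ and all cross gains $\alpha=P^{-1/3}$, every allocation has sum-rate at most $\log\big(8(1+4P)\big)$.

*Proof:* The proof is given in Appendix C. ∎

*Corollary 3:* Consider a flat channel without masks in which

$$\sum_j\alpha_{ji}n_j\le n_i\quad\text{and}\quad\sum_j\alpha_{ji}P_j\le P_i,\qquad i=1,\dots,K. \tag{16}$$

For every $\mathbf R\in\mathcal C$ there is a flat allocation $\mathbf q$ with

$$C_i-R_i(\mathbf q)\le2(C_i-R_i),\qquad i=1,\dots,K .$$

The factor 2 cannot be lowered, even for $K=3$, with arbitrary allocations and an additive constant allowed.

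*Proof:* Under (16), $\kappa_i=1$ and $D_i\le\log(1+2P_i/n_i)=C_i$. Theorem 6 gives $R_i(\mathbf q)\ge2R_i-D_i\ge2R_i-C_i$.

For tightness, take the channel of Lemma 4 with real positive gains. It satisfies (16) for $P\ge8$, and each cross link has $\mathrm{INR}=\mathrm{SNR}^{2/3}$. By [13], this channel has $2/3$ generalized degrees of freedom per user. That is, its sum capacity is $(2-o(1))\log P$ along a sequence $P\to\infty$.

Since $\sum_iC_i=3\log P+O(1)$, the total loss at sum capacity is $(1+o(1))\log P$. By Lemma 4, the total loss of every allocation is at least $2\log P-O(1)$. ∎

*Remark 6:* In a symmetric channel, (16) says only that the total interference power is at most the signal power. Within that range there is no penalty depending on $K$. Moreover, (14) and (15) are convex constraints in the variables $p_j^m$ and $r_j^m=\rho(q_j^m,n_j^m)$, where $0\le r_j^m\le\rho(p_j^m,n_j^m)$. Indeed, $E_i$ is a sum of logarithms of nonnegative combinations of $1$ and the $e^{r_j^m}$. So $\mathbf q$ can be found by convex programming, without knowing the code.

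## VI. CONCLUSIONS

We have described spectrum management through the distributions of the users' power levels. The resulting convex program solves all bipartite networks, and gives the exact rate region of linear precoding for line-of-sight channels with almost any delays.

For general networks, we have shown that a factor two in rate loss governs both questions of Section I. It is the cost of polynomial time computation, and cannot be reduced under the UGC. Under weak aggregate interference, it is also the exact worst-case cost of treating interference as noise in place of an optimal code. These results do not determine the capacity region itself. Precoding across sub-channels with different gain magnitudes, and networks with multiple antennas, remain open.

## APPENDIX A

*Proof of Lemma 1:*

By Frullani's integral,

$$\rho(x,y)=\int_0^\infty(1-e^{-sx})\,e^{-sy}\,\frac{ds}s .$$

For fixed $s>0$, put $\xi_i=1-e^{-sp_i}$ and $\xi_j=e^{-s\alpha_{ji}p_j}$ for $j\ne i$. These take values in $[0,1]$, and by Tonelli's theorem

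$$\mathbb E\,\rho\big(p_i,\nu_i(\mathbf p)\big)=\int_0^\infty e^{-sn_i}\,\mathbb E\Big[\prod_{j=1}^K\xi_j\Big]\frac{ds}s .$$

Furthermore,

$$\mathbb E\prod_j\xi_j=\int_{[0,1]^K}\Pr\{\xi_j>t_j\ \ \forall j\}\,d\mathbf t\le\int_{[0,1]^K}\min_j\Pr\{\xi_j>t_j\}\,d\mathbf t .$$

The right side depends only on the marginals. Under the coupling in the lemma, every $\xi_j$ is a nonincreasing function of $U$. The events $\{\xi_j>t_j\}$ are then nested, and equality holds for every $s$. This coupling therefore maximizes the expectation, and its value is the integral in the lemma. ∎

## APPENDIX B

*Proof of Lemma 2:*

a) Round every value $t$ of the profile down to the nearest level $\bar t$. This preserves the constraints and does not increase any interference. For $y\ge n_{\min}$,

$$\rho(t,y)-\rho(\bar t,y)\le\begin{cases}t/y\le\varepsilon,&t<\ell_1,\\ \log(1+\varepsilon)\le\varepsilon,&\ell_1\le t<\ell_L,\\ \log(t/\ell_L)\le t/\ell_L,&t\ge\ell_L.\end{cases}$$

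So $B_i$ decreases by at most $\varepsilon+P_i/\ell_L\le2\varepsilon$.

b) For a grid profile, $x_j^m(u)=\sum_l(\ell_l-\ell_{l-1})\mathbf 1\{u>1-F_{j,l}^m\}$. The $m$th integrand of (3) is thus a step function with values in $[0,\Lambda]$, where $\Lambda=\log(1+\ell_L/n_{\min})$. Its breakpoints are the numbers $F_{i,l}^m$ and $1-F_{j,l}^m$, $j\ne i$.

For a fixed order of the breakpoints, $B_i$ is affine in $F$. Each coefficient is $b_m$ times a difference of two values of the integrand, so it is at most $\Lambda$ in absolute value. By Corollary 1, $B_i$ is concave on the polytope defined by the monotonicity constraints in (8).

Sorting the breakpoints gives the value of $B_i$ at $F$, and also a supergradient. To break ties, fix a point $F^*$ with distinct entries in $(0,1/2)$ that decrease in $l$, and use the order of its breakpoints. The resulting order is that of $F+\delta(F^*-F)$ for small $\delta>0$. It therefore belongs to a full-dimensional affine piece containing $F$, whose gradient is a supergradient at $F$.

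There are $r\le KML$ variables. The polytope (8) has diameter at most $\sqrt r$, and both objectives are concave with computable supergradients of norm at most $\Lambda\sqrt r$. The projected supergradient method [23, Sec. 3.2] reaches accuracy $\varepsilon$ in $O(r^2\Lambda^2/\varepsilon^2)$ steps. Each projection is a convex quadratic program, and it suffices to compute projections and logarithms to polynomially many bits. ∎

## APPENDIX C

*Proof of Lemma 3:*

For the lower bound, let a maximum independent set transmit at PSD $P$.

For the upper bound, fix a frequency and let $s=\sum_ip_i$. If $i$ and $j$ are adjacent and both transmit, the product of their SINRs is less than

$$\frac{p_i}{\alpha p_j}\cdot\frac{p_j}{\alpha p_i}=\frac1{\alpha^2}.$$

So the users with SINR above $1/\alpha$ form an independent set. There are at most $a$ of them, and by concavity their rate densities sum to at most $a\log(1+s/a)$. Every other user has rate density at most $\log(1+1/\alpha)$. Integrate over frequency, and use Jensen's inequality with $\int s\,df\le KP$. ∎

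*Proof of Lemma 4:*

Fix a frequency, and label the users so that $p_1\ge p_2\ge p_3$.

If $p_2\le\alpha p_1$, users 2 and 3 have SINR at most one. The sum-rate density is then at most $\log\big(4(1+p_1)\big)$.

If $p_2>\alpha p_1$, the three SINRs are at most $p_1/(\alpha p_2)$, $p_2/(\alpha p_1)$ and $1/\alpha$. Each of these bounds is at least one, and their product is $\alpha^{-3}=P$. The sum-rate density is then at most $\log(8P)$.

In both cases it is at most $\log\big(8(1+P+p_1+p_2+p_3)\big)$. Jensen's inequality and the budgets give the claim. ∎
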